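# Capacity of Uplink Massive MIMO Systems with Finite-Rate Fronthaul

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper determines, to first order in the system size, the capacity region of a massive multiple-input multiple-output (MIMO) uplink whose antennas reach the central processor through links of finite rate. There are $N$ users and $O(N)$ radio units, and the transmit power is scaled as $1/N$. The fading is independent across links and symbols, with any circularly symmetric law of bounded fourth moment. This includes Ricean fading with arbitrary steering vectors, $K$-factors and random line-of-sight phases. The users may use any codes, and each unit may know the codebooks and its own channel and process its signal in any way. We prove that Gaussian codebooks, Gaussian quantization and time sharing achieve every point of the capacity region up to a total loss of $o(N)$. Earlier exact results assume both Gaussian inputs and units that ignore the codebooks, while earlier unrestricted bounds leave a gap at least as large in order as the capacity. For homogeneous networks we obtain a scalar formula for the sum capacity, show that the cut-set bound is loose at every finite fronthaul rate, and derive the optimal power-scaling law.

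## I. Introduction

A central promise of massive MIMO is that antennas can replace transmit power. Ngo, Larsson and Marzetta [2] showed that, with $M$ antennas and perfect channel state information (CSI), users can reduce their power to $E_u/M$ and keep a fixed rate. Zhang, Jin, Wong, Zhu and Matthaiou [1] extended this law to Ricean channels with means of arbitrary rank. For a fixed number of users, they found that a user with large-scale gain $\beta$ approaches the rate $\log(1+E_u\beta)$ under linear reception.

These results assume that one processor receives every antenna signal with unlimited precision. In modular arrays, cloud radio access networks and cell-free systems [3], the antennas sit in radio units connected to the processor by *fronthaul* links of finite rate. How much the array can then deliver is a question about a relay network. Its capacity is unknown even for one user and two single-antenna units.

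The standard scheme is compress-and-forward with joint decoding [4]–[6]. It is exactly optimal if the units are oblivious of the codebooks and the inputs are also required to be Gaussian [4], [7]. In small networks neither restriction is harmless: discrete inputs can outperform Gaussian ones [4], and units can gain by decoding lattice combinations [8]. Without the restrictions, the cut-set bound can be approached within a gap that grows at least linearly with the size of the network [6], [9]–[12]. Sharper converses exist for small networks [13], but they do not meet the achievable rates in general. Under the power scaling of [1], [2], capacity itself is at most linear in the size, so these results do not determine its leading term.

In this paper we determine that term, with no restriction on the codes or on the processing in the units. To our knowledge, this is the first matching converse in this regime. The main results are as follows.

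- Arbitrary radio units can be replaced by Gaussian quantizers that spend no more rate on describing noise. The information lost is $o(N)$ per symbol, simultaneously on all cuts of the network.
- Consequently, Gaussian compress-and-forward achieves the whole capacity region up to $o(N)$ in total rate. Decoding in the units, lattice codes and cooperation among the users bring no first-order gain in sum rate.
- In homogeneous networks the sum capacity has a scalar formula, which gives the best possible power-scaling law at every fronthaul rate.

The proof uses several known ideas. Describing a quantizer by its Fisher information is the method of [7], [14] for Gaussian inputs. Weak side information is used to remove correlations in [15], [16]. The near-Gaussianity of random projections goes back to [17] and was applied to mutual information in [18]. The new step is a comparison that holds for arbitrary codes and arbitrary block maps, uniformly in the block length.

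Section II describes the system. Section III presents the capacity region and the power-scaling law. Section IV evaluates an example, and Section V concludes.

*Notation*—Logarithms are natural, $[N]=\{1,\dots,N\}$, and $R(\mathcal T)=\sum_{k\in\mathcal T}R_k$. Entropy and differential entropy are $H(\cdot)$ and $h(\cdot)$. The Euclidean or Frobenius norm is $\|\cdot\|$, and $\preceq$ is the semidefinite order.

## II. System Model

There are $N$ single-antenna users and $M$ radio units with $\nu$ antennas each. At time $t$, unit $m$ receives

$$
\mathbf y_{m,t}=\mathbf H_{m,t}\mathbf x_t+\mathbf z_{m,t},\qquad 
\mathbf H_{m,t}=\frac1{\sqrt N}\,[\mathbf h_{m1,t},\dots,\mathbf h_{mN,t}], \tag{1}
$$

where $\mathbf x_t\in\mathbb C^N$ and the noise vectors are i.i.d. $\mathcal{CN}(0,\mathbf I_\nu)$.

### A. Channel Model

Fix $\nu$ and $\Gamma\ge1$. We make two assumptions.

- **(A1)** The vectors $\mathbf h_{mk,t}$ are independent over $(m,k,t)$. The law of each does not depend on $t$ and is unchanged by multiplication by a complex number of modulus one.
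- **(A2)** $\mathbb E\|\mathbf h_{mk,t}\|^4\le\Gamma^2$ for all $m,k$, and $M\le\Gamma N$.

The laws may otherwise differ arbitrarily between links. We write $\boldsymbol\Lambda_{mk}=\mathbb E[\mathbf h_{mk,t}\mathbf h_{mk,t}^H]$, so that $\operatorname{tr}\boldsymbol\Lambda_{mk}\le\Gamma$.

The main example is Ricean fading with power $p_u=E_u/M$:

$$
\mathbf h_{mk,t}=\sqrt{\frac{Np_u\beta_{mk}}{K_{mk}+1}}\left(\sqrt{K_{mk}}\,e^{j\phi_{mk,t}}\mathbf a_{mk}+\mathbf g_{mk,t}\right). \tag{2}
$$

Here $\mathbf a_{mk}$ is any steering vector, $\mathbf g_{mk,t}\sim\mathcal{CN}(0,\mathbf I)$, and the phases are independent and uniform. The assumptions hold for all $K$-factors when the gains $\beta_{mk}$ and the ratios $M/N$ and $N/M$ are bounded. The line-of-sight (LOS) matrix may have any rank. Its phases are random, as is common for distributed arrays [19], whereas they are fixed in [1].

### B. Achievable Uplink Rate

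User $k$ maps an independent uniform message of rate $R_k$ to a codeword of length $n$ with $\frac1n\sum_t\mathbb E|x_{k,t}|^2\le1$. The users have no CSI. We write $X=(\mathbf x_t)_{t\le n}$, and $X_{\mathcal T}$ for the codewords of the users in $\mathcal T$.

Unit $m$ knows all codebooks and its own channel sequence $\mathbf H_m$. It sends an arbitrary function $J_m$ of $(\mathbf y_m,\mathbf H_m)$ that takes at most $e^{nC_m}$ values. The processor decodes from all the $J_m$ and all channel matrices. The capacity region $\mathcal C$ is the closure of the set of rate vectors achievable with vanishing average error probability.

A *Gaussian scheme* consists of a finitely valued time-sharing variable $Q$, powers $p_k(Q)\ge0$, and matrices $0\preceq\boldsymbol\Omega_m(Q)\prec\mathbf I$, such that

$$
\mathbb E\,p_k(Q)\le1,\qquad r_m:=-\mathbb E\log\det(\mathbf I-\boldsymbol\Omega_m(Q))\le C_m .
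$$

The users send independent $\mathcal{CN}(0,p_k)$ symbols. Unit $m$ quantizes with the test channel $\hat{\mathbf y}_m=\boldsymbol\Omega_m^{1/2}\mathbf y_m+(\mathbf I-\boldsymbol\Omega_m)^{1/2}\boldsymbol\zeta_m$, where $\boldsymbol\zeta_m\sim\mathcal{CN}(0,\mathbf I)$. Then $r_m=I(\mathbf y_m;\hat{\mathbf y}_m|\mathbf x,\mathbf H,Q)$ is the rate spent on describing noise.

Let $\mathbf P_{\mathcal T}=\operatorname{diag}(p_k1_{k\in\mathcal T})$, and define

$$
G(\mathcal T,\mathcal A)=\mathbb E\log\det\Big(\mathbf I+\sum_{m\in\mathcal A}\mathbf P_{\mathcal T}^{1/2}\mathbf H_{m,1}^H\boldsymbol\Omega_m\mathbf H_{m,1}\mathbf P_{\mathcal T}^{1/2}\Big).
$$

This equals $I(\mathbf x_{\mathcal T};\hat{\mathbf y}_{\mathcal A}|\mathbf x_{\mathcal T^c},\mathbf H,Q)$. Noisy network coding [6, Theorem 1], with the channel matrices included in the destination's output, achieves all nonnegative rates satisfying

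$$
R(\mathcal T)\le f(\mathcal T):=\min_{\mathcal S\subseteq[M]}\Big\{\sum_{m\in\mathcal S}(C_m-r_m)+G(\mathcal T,\mathcal S^c)\Big\}\qquad\text{for all }\mathcal T\subseteq[N]. \tag{3}
$$

Let $\mathcal R$ be the union of the regions (3) over all Gaussian schemes. Thus $\mathcal R\subseteq\mathcal C$.

## III. Analysis of Uplink Capacity

We begin with two preliminary results. The first shows that a weak noisy observation makes conditional covariances small and conditional means stable.

**Lemma 1.** Let $F=(F_1,\dots,F_n)$ be real vectors that are functions of a finitely valued $X$, with $\|F_t\|^2\le L$. Let $S=(\tau,\sqrt\tau F+\xi)$, where $\tau$ is uniform on $[0,\tau_0]$, $\xi$ is standard Gaussian, and $\tau$, $\xi$ and $(X,O_1,O_2)$ are independent. Then

- (a) $I(X;S|O_1)\le\tau_0nL$;
- (b) $\mathbb E\|\operatorname{Cov}(F_t|O_1,S)\|^2\le L/\tau_0$ for each $t$;
- (c) $\mathbb E\big\|\mathbb E[F|O_1,O_2,S]-\mathbb E[F|O_1,S]\big\|^2\le2I(X;O_2|O_1)/\tau_0$.

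*Proof:* See Appendix A. ∎

The second shows that the signal at one unit is nearly Gaussian even when its channel is known. For a fixed unit $m$, put $\mathbf A(\mathbf u,\mathbf u')=\frac1N\sum_ku_k\bar u'_k\boldsymbol\Lambda_{mk}$.

**Lemma 2.** Let $\mathbf w\in\mathbb C^N$ be random with $|w_k|\le2\Delta$, and let $\mathbf w'$ be a conditionally independent copy given side information $O'$. Let $\mathbf V$ be a function of $O'$ with $0\preceq\mathbf V\preceq\Gamma\Delta^2\mathbf I$. Let $\mathbf H$, distributed as $\mathbf H_{m,1}$, and $\boldsymbol\zeta\sim\mathcal{CN}(0,\mathbf I)$ be independent of each other and of these variables. For all $s,\eta>0$,

$$
\mathbb E\,D\big(P_{\mathbf H\mathbf w+\sqrt s\boldsymbol\zeta\,|\,O',\mathbf H}\,\big\|\,\mathcal{CN}(0,\mathbf V+s\mathbf I)\big)\le\eta+c_\eta\delta,
$$

where $c_\eta$ depends only on $(\eta,s,\Delta,\Gamma,\nu)$ and

$$
\delta=N^{-1/2}+\mathbb E\|\mathbf A(\mathbf w,\mathbf w)-\mathbf V\|+\mathbb E\|\mathbf A(\mathbf w,\mathbf w')\| .
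$$

*Proof:* See Appendix B. ∎

### A. Arbitrary Radio Units

Let $D_m=(J_m,\mathbf H_m)$ be the information that the processor has about unit $m$. The next theorem compares it with the output of a Gaussian quantizer.

**Theorem 1.** For every $\varepsilon>0$ there is $N_0(\varepsilon,\Gamma,\nu)$ such that the following holds for $N\ge N_0$ and every $n$. Let $X$ have any finitely supported law with $\mathbb E\|X\|^2\le nN$, and let the maps $J_m$ be arbitrary. Then there are a variable $W$, generated from $X$ with independent randomness, and matrices $0\preceq\boldsymbol\Omega_{m,t}(W)\preceq\mathbf I$ such that

$$
-\sum_t\mathbb E\log\det(\mathbf I-\boldsymbol\Omega_{m,t})\le H(J_m|X,\mathbf H_m)\qquad\text{for every }m, \tag{4}
$$

and, for all $\mathcal T\subseteq[N]$ and $\mathcal A\subseteq[M]$,

$$
I(X;D_{\mathcal A}|X_{\mathcal T^c})\le I(X;\hat D_{\mathcal A}|X_{\mathcal T^c},W)+\varepsilon nN. \tag{5}
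$$

Here $\hat D_m$ consists of $\mathbf H_m$ and the vectors $\boldsymbol\Omega_{m,t}^{1/2}\mathbf H_{m,t}\mathbf x_t+\hat{\mathbf z}_{m,t}$, with i.i.d. $\mathcal{CN}(0,\mathbf I)$ noise.

*Proof:* See Appendix C. ∎

The same quantizers serve all cuts, and $N_0$ does not depend on the block length. These two properties give a converse for the entire region.

### B. Capacity Region

**Theorem 2.** Under (A1) and (A2), for every $\varepsilon>0$ there is $N_0(\varepsilon,\Gamma,\nu)$ such that the following holds for $N\ge N_0$ and all fronthaul rates. We have $\mathcal R\subseteq\mathcal C$, and for every $\mathbf R\in\mathcal C$ there is $\mathbf R'\in\mathcal R$ with $\mathbf R'\le\mathbf R$ and

$$
\sum_{k=1}^N(R_k-R_k')\le\varepsilon N .
$$

*Proof:* It suffices to treat an achievable $\mathbf R$ and to bound the loss by $\varepsilon N+1$. Take a code so long and reliable that the Fano term is at most $n$. The $D_m$ are independent given $X$. Hence, for all $\mathcal T$ and $\mathcal S$,

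$$
\begin{aligned}
nR(\mathcal T)&\le I(X;D_{[M]}|X_{\mathcal T^c})+n\\
&\le I(X;D_{\mathcal S^c}|X_{\mathcal T^c})+\sum_{m\in\mathcal S}\big[nC_m-H(J_m|X,\mathbf H_m)\big]+n .
\end{aligned}\tag{6}
$$

Apply Theorem 1. Let $Q=(t,W)$ with $t$ uniform on $[n]$, and set

$$
p_k(Q)=\mathbb E[|x_{k,t}|^2|W],\qquad \boldsymbol\Omega_m(Q)=\boldsymbol\Omega_{m,t}(W).
$$

The power constraints hold. By (4), $nr_m\le H(J_m|X,\mathbf H_m)\le nC_m$, so $\boldsymbol\Omega_m\prec\mathbf I$ almost surely.

The Gaussian maximum-entropy bound controls $I(X;\hat D_{\mathcal S^c}|X_{\mathcal T^c},W)$ by a sum of $n$ expected log-determinants. Each is concave in the second-moment matrix of $\mathbf x_{\mathcal T,t}$ given $W$. By (A1), each is also unchanged when that matrix is conjugated by a diagonal unitary matrix. Averaging over such conjugations leaves only the diagonal, so

$$
I(X;\hat D_{\mathcal S^c}|X_{\mathcal T^c},W)\le nG(\mathcal T,\mathcal S^c).
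$$

Only finitely many expectations over $Q$ occur. By Carathéodory's theorem, we may therefore take $Q$ finitely valued. Combining (4)–(6) gives

$$
R(\mathcal T)\le f(\mathcal T)+\varepsilon N+1\qquad\text{for all }\mathcal T. \tag{7}
$$

It remains to remove the slack. Write the Gaussian inputs as $x_k=\sqrt{p_k}\,g_k$ with standard Gaussian $g_k$. Then

$$
G(\mathcal T,\mathcal S^c)=h(g_{\mathcal T^c},\hat{\mathbf y}_{\mathcal S^c}|\mathbf H,Q)-(|\mathcal T^c|+\nu|\mathcal S^c|)\log\pi e,
$$

which is jointly submodular in $(\mathcal T,\mathcal S)$. Partial minimization preserves submodularity, so $f$ is submodular. It is also nondecreasing, with $f(\emptyset)=0$.

Choose a maximal vector $0\le\mathbf R'\le\mathbf R$ that satisfies (3). Every $k$ with $R_k'<R_k$ belongs to a set whose constraint is tight. By submodularity, the union $\mathcal T$ of the tight sets is tight. The total loss is thus $R(\mathcal T)-f(\mathcal T)$, which is at most $\varepsilon N+1$ by (7). ∎

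Theorem 1 does not require independent codewords, which gives the following consequence.

**Corollary 1.** If the users share all messages and encode jointly, under the same individual power constraints, the sum capacity increases by only $o(N)$.

*Proof:* The derivation of (7) for $\mathcal T=[N]$ is unchanged. The polymatroid (3) contains a point with sum rate $f([N])$. ∎

### C. Power-Scaling Law

Now let $\nu=1$ and $C_m=C>0$, and let the fading be i.i.d. with a fixed law and $\mathbb E|h|^2=\rho>0$. Let $N/M\to\alpha\in(0,\infty)$, and let $\mathbf H$ be the $M\times N$ matrix that stacks the $\mathbf H_{m,1}$. It is known [20] that, for every $x\ge0$,

$$
\frac1M\mathbb E\log\det\Big(\mathbf I+\frac x\rho\mathbf H\mathbf H^H\Big)\to\gamma_\alpha(x):=\min_{0<\eta\le1}\Big[\alpha\log\Big(1+\frac{\eta x}\alpha\Big)+\eta-1-\log\eta\Big]. \tag{8}
$$

The function $\gamma_\alpha$ is increasing and strictly concave. Define

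$$
\Psi_\alpha(\rho,r)=\sup\,\mathbb E\,\gamma_\alpha\big(x_Q(1-e^{-r_Q})\big), \tag{9}
$$

where the supremum is over finitely valued nonnegative pairs $(x_Q,r_Q)$ with $\mathbb Ex_Q\le\rho$ and $\mathbb Er_Q\le r$.

**Corollary 2.** The sum capacity per antenna converges to

$$
R_\infty(\alpha,\rho,C)=\max_{0\le r\le C}\min\{C-r,\ \Psi_\alpha(\rho,r)\}. \tag{10}
$$

This is strictly smaller than the cut-set bound $\min\{C,\gamma_\alpha(\rho)\}$.

*Proof:* Both sides of (8) are increasing in $x$ and at most $\log(1+x)$. Their difference is therefore $o(1)(1+x)$, uniformly in $x$.

For the upper bound, keep only $\mathcal T=[N]$ and $\mathcal S\in\{\emptyset,[M]\}$ in (3). Given $Q$, the log-determinant is symmetric and concave in $(p_k)$, and separately in $(\Omega_m)$. Also, $-\log(1-\Omega)$ is convex. Averaging the powers and then the $\Omega_m$ thus decreases neither bound. Setting $x_Q=\rho p(Q)$ and $r_Q=-\log(1-\Omega(Q))$ gives (10) as an upper bound.

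Conversely, with equal parameters the bound for $\mathcal T=[N]$ is symmetric and submodular in $\mathcal S$. It is therefore concave in $|\mathcal S|$ and smallest at $\emptyset$ or $[M]$. Hence (10) is achievable.

Since $\gamma_\alpha(x)\le\sqrt x$, the Cauchy–Schwarz inequality gives $\Psi_\alpha(\rho,r)\le\sqrt{\rho r}$. It follows that $R_\infty<C$. Next, let $\lambda=\gamma_\alpha'(\rho)$ and $\varphi(u)=\max_x[\gamma_\alpha(ux)-\lambda x]$. This function is nondecreasing, and $\varphi(u)<\varphi(1)$ for $u<1$. As $r_Q\le2C$ with probability at least $1/2$,

$$
\Psi_\alpha(\rho,C)\le\lambda\rho+\tfrac12\varphi(1)+\tfrac12\varphi(1-e^{-2C})<\lambda\rho+\varphi(1)=\gamma_\alpha(\rho).\qquad∎
$$

In the Ricean model (2), the limit (10) does not depend on the $K$-factor. With $p_u=E_u/M$ we have $\rho=\alpha E$, where $E=E_u\beta$. The regime of [1], with many more antennas than users, corresponds to small $\alpha$. Let $\Psi_0$ be defined by (9) with $\log(1+x)$ in place of $\gamma_\alpha(x)$.

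**Corollary 3.** The capacity per user satisfies

$$
\lim_{\alpha\to0}\frac{R_\infty(\alpha,\alpha E,C)}\alpha=\Psi_0(E,C),
$$

and

$$
\log\big(1+E(1-e^{-C})\big)\le\Psi_0(E,C)\le\min\{\log(1+E),\sqrt{EC}\}. \tag{11}
$$

*Proof:* By (8), $\gamma_\alpha(\alpha x)/\alpha$ increases to $\log(1+x)$ as $\alpha\downarrow0$. So $\Psi_0(E,C)$ is an upper bound. For fixed $r<C$ we have $(C-r)/\alpha\to\infty$, so the lower limit is at least $\Psi_0(E,r)$. Let $r\uparrow C$ and use the continuity of this concave function. The bounds (11) follow from constant parameters, Jensen's inequality and the Cauchy–Schwarz inequality. ∎

Letting $C\to\infty$ recovers the rate $\log(1+E_u\beta)$ of [1]. At every finite $C$ the $1/M$ law survives, and $\Psi_0$ gives its optimal constant. In particular, in this limit a rate $R$ per user requires $p_u\ge R^2/(\beta MC)$ with any scheme. When the links are slow, the power saving is limited by the total fronthaul rate $MC$.

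## IV. Numerical Results

We evaluate (10) for $\alpha=1$ and $\rho=10$ dB. All entries are in nats per antenna and symbol.

| Fronthaul rate $C$ | Optimal $r$ | Capacity $R_\infty$ | Cut-set bound |
|---|---|---|---|
| 2 | 0.63 | 1.37 | 1.89 |
| 3 | 1.33 | 1.67 | 1.89 |
| 4 | 2.20 | 1.80 | 1.89 |

The entries solve $C-r=\gamma_1(\rho(1-e^{-r}))$, where $\gamma_1(y)=\eta-1-2\log\eta$ and $y=(1-\eta)/\eta^2$.

Time sharing does not improve these values. To check this, maximize $\gamma_1(y)-\lambda x-\mu r$ over $(x,r)$ with $x(1-e^{-r})=y$ fixed. The resulting function of $y$ is negative near zero and tends to $-\infty$. Its stationary points solve $\lambda=\eta^2(1-\eta)/(1-\eta+\mu)$, and the right side is strictly log-concave in $\eta$, so there are at most two. A stationary point with a positive value is therefore the global maximum. With $\lambda,\mu$ chosen to make the tabulated point stationary, the value is

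$$
\gamma_1(y)-(1-\eta)\Big(1+\frac r{e^r-1}\Big),
$$

which is positive in all three rows.

At $C=2$, the links could carry the full rate of the ideal array. Nevertheless, every scheme loses more than a quarter of that rate.

## V. Conclusion

We determined the first-order capacity region of the massive MIMO uplink with finite-rate fronthaul. When each unit hears many weak users, arbitrary codes and arbitrary processing give no first-order advantage over Gaussian compress-and-forward. The result yields an explicit sum capacity and the optimal power-scaling law for homogeneous networks.

The proof needs fading that is independent across links and symbols and known at the receiving side. Fixed LOS phases, channel estimation errors, and units dominated by a few users are not covered. We also make no claim about the speed of convergence in $N$.

## Appendix A: Proof of Lemma 1

Part (a) follows because the mutual information of a unit-noise Gaussian channel is at most the signal energy.

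For (b), let $e(\tau)$ be the minimum mean-square error (MMSE) of $F_t$ at a fixed $\tau$, and let $\mathbf C$ be its conditional covariance. Raising $\tau$ by $a$ is equivalent to adding an independent observation of $F$ at signal-to-noise ratio $a$. Linear estimation from the part that concerns $F_t$ gives

$$
e(\tau)-e(\tau+a)\ge a\,\mathbb E\operatorname{tr}\mathbf C^2(\mathbf I+a\mathbf C)^{-1}\ge\frac{a\,\mathbb E\|\mathbf C\|^2}{1+aL}.
$$

The integral of the left side over $[0,\tau_0]$ is at most $aL$. Divide by $a\tau_0$ and let $a\to0$.

For (c), let $S_\tau=\sqrt\tau F+\xi$ at a fixed $\tau$. The I-MMSE identity [21] states that $\frac{d}{d\tau}I(X;S_\tau|O)=\frac12\operatorname{mmse}(F|O,S_\tau)$. The left side of (c) is the average over $\tau$ of the reduction in MMSE due to $O_2$. It therefore equals

$$
\frac2{\tau_0}\big[I(X;S_{\tau_0}|O_1)-I(X;S_{\tau_0}|O_1,O_2)\big].
$$

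By the chain rule, the bracket is at most $I(X;O_2|O_1)$. ∎

## Appendix B: Proof of Lemma 2

Constants $c$ depend only on $(s,\Delta,\Gamma,\nu)$. Fix $\boldsymbol\omega\in\mathbb C^\nu$ and $\mathbf u$ with $|u_k|\le4\Delta$. The variable $2\operatorname{Re}\boldsymbol\omega^H\mathbf H\mathbf u$ is a sum of $N$ independent centered terms. By (A1) its variance is $2\boldsymbol\omega^H\mathbf A(\mathbf u,\mathbf u)\boldsymbol\omega$. Replacing the terms one at a time by Gaussians of the same variance, and using (A2), gives

$$
\Big|\mathbb E\,e^{2j\operatorname{Re}\boldsymbol\omega^H\mathbf H\mathbf u}-e^{-\boldsymbol\omega^H\mathbf A(\mathbf u,\mathbf u)\boldsymbol\omega}\Big|\le c\|\boldsymbol\omega\|^3N^{-1/2}. \tag{12}
$$

Let $p$ and $q$ be the two densities in the lemma, with characteristic functions $\hat p$ and $\hat q$. Expand $|\hat p-\hat q|^2$ and average over $\mathbf H$. Apply (12) with $\mathbf u=\mathbf w-\mathbf w'$ to $|\hat p|^2$, and with $\mathbf u=\mathbf w$ to the cross term. We have

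$$
\mathbb E\|\mathbf A(\mathbf w-\mathbf w',\mathbf w-\mathbf w')-2\mathbf V\|\le2\delta,
$$

and $e^{-x}$ is 1-Lipschitz on $[0,\infty)$. Therefore

$$
\mathbb E|\hat p(\boldsymbol\omega)-\hat q(\boldsymbol\omega)|^2\le c\,e^{-2s\|\boldsymbol\omega\|^2}(\|\boldsymbol\omega\|^2+\|\boldsymbol\omega\|^3)\,\delta .
$$

Plancherel's identity yields $\mathbb E\int(p-q)^2\le c\delta$.

On the ball of radius $\ell\ge1$, the density $q$ is bounded below by some $1/c_\ell$. Using $\log x\le x-1$,

$$
\int_{\|\mathbf u\|\le\ell}p\log\frac pq\le c_\ell\int(p-q)^2+\int_{\|\mathbf u\|>\ell}q .
$$

Outside the ball, $\log(p/q)\le c(1+\|\mathbf u\|^2)$, because $p\le(\pi s)^{-\nu}$. Independence of the columns of $\mathbf H$ and (A2) give $\mathbb E\|\mathbf H\mathbf w+\sqrt s\boldsymbol\zeta\|^4\le c$. The two tail terms thus have expectation at most $c/\ell^2$. Choose $\ell$ so that this is at most $\eta$. ∎

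## Appendix C: Proof of Theorem 1

It suffices to prove (5) with a fixed multiple of $\varepsilon$.

We use two standard facts [22], in complex form. For a random vector $U$ with density $p$, let $\mathbf J=\mathbb E[\psi\psi^H]$, where $\psi=\partial_{\bar u}\log p$ is the score.

- Stam's inequality states that $h(U)\ge\log\det(\pi e\,\mathbf J^{-1})$.
- The function $s\mapsto h(U+\sqrt s\,\zeta)$, with $\zeta\sim\mathcal{CN}(0,\mathbf I)$, is concave. Its derivative is the trace of the Fisher matrix of $U+\sqrt s\,\zeta$ (de Bruijn's identity).

### 1) Fisher information of a unit

Choose $\sigma\in(0,1/2]$ with $2\nu\Gamma\sigma\le\varepsilon$. Split the noise as $\mathbf z=\mathbf z'+\mathbf z''$, with independent parts of variances $\sigma$ and $1-\sigma$. Put $U_m=(\mathbf H_{m,t}\mathbf x_t+\mathbf z'_{m,t})_t$. Then $J_m$ is a function of $(U_m+\mathbf z_m'',\mathbf H_m)$.

The score of $P(J_m|U_m,\mathbf H_m)$ with respect to the $t$th component of $U_m$ is

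$$
\boldsymbol\ell_{m,t}=\frac{\mathbb E[\mathbf z''_{m,t}|U_m,\mathbf H_m,J_m]}{1-\sigma}.
$$

It has mean zero given $(U_m,\mathbf H_m)$. Define $\mathbf B_{m,t}(X)=\mathbb E[\boldsymbol\ell_{m,t}\boldsymbol\ell_{m,t}^H|X]$.

Given $X$, the error of this estimate of $\mathbf z''_{m,t}$ has covariance $(1-\sigma)(\mathbf I-(1-\sigma)\mathbf B_{m,t}(X))$. Hence $0\preceq(1-\sigma)\mathbf B_{m,t}\preceq\mathbf I$. The maximum-entropy bound gives

$$
\begin{aligned}
H(J_m|X,\mathbf H_m)&\ge I(\mathbf z''_m;J_m|X,U_m,\mathbf H_m)\\
&\ge-\sum_t\mathbb E\log\det\big(\mathbf I-(1-\sigma)\mathbf B_{m,t}(X)\big).
\end{aligned}\tag{13}
$$

### 2) Side information and choice of quantizers

Let $W_0$ be $X$ rounded entrywise to the lattice $\Delta(\mathbb Z+j\mathbb Z)$, with $\Delta\ge1$. The remainder $\tilde X=X-W_0$ has entries of modulus at most $\Delta$.

A real coordinate $x$ has lattice index $i$ with $|i|\le4x^2/\Delta^2$. The average of $\mathbb E|i|$ over all real coordinates is thus at most $2/\Delta^2$. The largest entropy of an integer variable with $\mathbb E|i|\le\mu$ is concave in $\mu$ and tends to zero with $\mu$. We can therefore fix $\Delta=\Delta(\varepsilon)$ so that $H(W_0)\le\varepsilon nN$.

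Take two independent observations of the type in Lemma 1.

- For $S_1$, the vector $F_t$ lists the real coordinates of $(\mathbf B_{m,t}(X))_m$ in an orthonormal basis of the Hermitian matrices. Here $L=4\nu M$.
- For $S_2$, the vector $F_t$ is $(\operatorname{Re}\tilde x_{k,t},\operatorname{Im}\tilde x_{k,t},|\tilde x_{k,t}|^2)_k$. Here $L=2\Delta^4N$.

Fix $\tau_0$, independently of $N$, so that both bounds in Lemma 1(a) are at most $\varepsilon nN$. Define

$$
W=(W_0,S_1),\qquad\bar{\mathbf B}_{m,t}=\mathbb E[\mathbf B_{m,t}(X)|W],\qquad\boldsymbol\Omega_{m,t}=(1-\sigma)\bar{\mathbf B}_{m,t}.
$$

Then (4) follows from (13) and Jensen's inequality. From now on, constants $c$ depend only on $(\Gamma,\nu,\sigma,\Delta,\tau_0)$.

### 3) Replacement in blocks

Fix $\mathcal T$ and $\mathcal A$, and put $O_0=(X_{\mathcal T^c},W,S_2)$. We have

$$
\begin{aligned}
I(X;D_{\mathcal A}|X_{\mathcal T^c})&\le I(X;D_{\mathcal A}|O_0)+3\varepsilon nN,\\
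I(X;\hat D_{\mathcal A}|O_0)&\le I(X;\hat D_{\mathcal A}|X_{\mathcal T^c},W).
\end{aligned}\tag{14}
$$

The second inequality holds because $\hat D_{\mathcal A}$ is independent of $S_2$ given $(X,W)$.

Divide $\mathcal A$ into blocks of $b$ units, where $b$ is a constant chosen later. Fewer than $b$ units are left over. Since $W_0$ is known, each of them contributes at most $n\Gamma\Delta^2$ to the mutual information. Discard them.

Now replace $D_{\mathcal B}$ by $\hat D_{\mathcal B}$ one block $\mathcal B$ at a time. The resulting telescoping sum gives

$$
I(X;D_{\mathcal A}|O_0)-I(X;\hat D_{\mathcal A}|O_0)\le cbn+\sum_{\mathcal B}\big[I(X;D_{\mathcal B}|O)-I(X;\hat D_{\mathcal B}|O)\big]. \tag{15}
$$

For each block, $O$ consists of $O_0$, the $\hat D_m$ of earlier blocks, and the $D_m$ of later blocks. The fading and noise of $\mathcal B$ are independent of $(X,O)$. Moreover, $O=(O_1,S_2)$, where $(X,O_1)$ is independent of the randomness used to generate $S_2$. Lemma 1 therefore applies.

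Fix a block. Define

$$
\mathbf w_t=\mathbf x_t-\mathbb E[\mathbf x_t|O],\qquad v_{k,t}=\mathbb E[|w_{k,t}|^2|O],
$$

$$
\mathbf V_{m,t}=\frac1N\sum_kv_{k,t}\boldsymbol\Lambda_{mk},\qquad\boldsymbol\Sigma_{m,t}=\mathbf V_{m,t}+\sigma\mathbf I .
$$

Then $|w_{k,t}|\le2\Delta$ and $v_{k,t}\le\Delta^2$.

### 4) The block signal is nearly Gaussian

For $s>0$, let $U^s_{m,t}=\mathbf H_{m,t}\mathbf w_t+\sqrt s\,\boldsymbol\zeta_{m,t}$, with independent standard Gaussian noise. By (A1), its second-moment matrix given $O$ is $\mathbf V_{m,t}+s\mathbf I$. Define

$$
\kappa=\mathbb E\,D\Big(P_{U_{\mathcal B}^{\sigma/2}|O,\mathbf H_{\mathcal B}}\,\Big\|\,\bigotimes_{m\in\mathcal B,\,t}\mathcal{CN}\big(0,\mathbf V_{m,t}+\tfrac\sigma2\mathbf I\big)\Big).
$$

We claim that, for every $\eta>0$,

$$
\kappa\le bn\Big[\eta+c\,c_\eta\big(N^{-1/4}+\sqrt{b/N}\big)\Big]. \tag{16}
$$

Order the pairs $(m,t)$ and expand $\kappa$ by the chain rule. Each term is covered by Lemma 2, with $O'$ consisting of $O$ and the earlier pairs $(\mathbf H,U^{\sigma/2})$. Given $O$, those pairs are equivalent to pairs $(\mathbf H,\mathbf H\mathbf x+\sqrt{\sigma/2}\,\boldsymbol\zeta)$, which do not involve $S_2$. So Lemma 1 applies to $O'$ as well. We bound the two expectations in $\delta$.

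First, each entry of $\mathbf A(\mathbf w_t,\mathbf w_t)$ is an affine function of the vector $F_t$ used for $S_2$. Its linear coefficients are determined by $O$ and are at most $c/N$ in modulus. The conditional mean of this matrix given $O$ is $\mathbf V_{m,t}$. By Lemma 1(b),

$$
\mathbb E\|\mathbf A(\mathbf w_t,\mathbf w_t)-\mathbf V_{m,t}\|^2\le\frac cN\,\mathbb E\|\operatorname{Cov}(F_t|O)\|\le cN^{-1/2}.
$$

Second, write $\mathbf w_t=\mathbf u+\mathbf e$ and $\mathbf w_t'=\mathbf u'+\mathbf e$, where $\mathbf e=\mathbb E[\mathbf x_t|O']-\mathbb E[\mathbf x_t|O]$. Conditional independence of $\mathbf u$ and $\mathbf u'$, together with Lemma 1(b), gives

$$
\mathbb E\|\mathbf A(\mathbf u,\mathbf u')\|^2\le\frac c{N^2}\,\mathbb E\|\operatorname{Cov}(\mathbf x_t|O')\|^2\le\frac cN .
$$

The remaining terms of $\mathbf A(\mathbf w_t,\mathbf w_t')$ have norm at most $c\|\mathbf e\|/\sqrt N$.

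Let $O_2$ consist of all the pairs $(\mathbf H,\mathbf H\mathbf x+\sqrt{\sigma/2}\,\boldsymbol\zeta)$ of the block. Replacing $O'$ by $(O,O_2)$ can only increase $\mathbb E\|\mathbf e\|^2$. Since $O_1$ contains $W_0$, we have $I(X;O_2|O_1)\le cbn$. Lemma 1(c) then shows that, for each $m$, the average of $\mathbb E\|\mathbf e\|^2$ over $t$ is at most $cb$. Summing the bounds of Lemma 2 proves (16).

### 5) Information carried by the Gaussian quantizers

Subtract the known mean from the signal in $\hat D_{\mathcal B}$. The result has the law of $\boldsymbol\Omega^{1/2}U^{\sigma/2}$ plus independent noise of covariance $\mathbf I-\frac\sigma2\boldsymbol\Omega$. By data processing, its expected divergence from the product Gaussian law with the same second moments given $O$ is at most $\kappa$. That divergence equals the deficit in entropy. Hence

$$
I(X;\hat D_{\mathcal B}|O)\ge\sum_{m\in\mathcal B,\,t}\mathbb E\log\det(\mathbf I+\boldsymbol\Omega_{m,t}\mathbf V_{m,t})-\kappa. \tag{17}
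$$

### 6) Information carried by arbitrary units

Conditional independence and data processing give

$$
I(X;D_{\mathcal B}|O)\le\sum_{m\in\mathcal B}I(U_m;J_m|O,\mathbf H_m).
$$

Given $(O,\mathbf H_m)$, the vector $U_m$ is a known shift of $U^\sigma_m$. Let $\psi_{m,t}$ be the $t$th component of its conditional score, and put $\boldsymbol\Phi_{m,t}=\mathbb E[\psi_{m,t}\psi_{m,t}^H|O]$. Conditioning also on $J_m$ changes the score to $\psi_{m,t}+\boldsymbol\ell_{m,t}$. The two summands are orthogonal given $O$, since $\mathbb E[\boldsymbol\ell_{m,t}|U_m,\mathbf H_m,O]=0$.

Bound $h(U_m|O,\mathbf H_m)$ above by maximum entropy. Bound $h(U_m|O,\mathbf H_m,J_m)$ below by Stam's inequality, the block Hadamard inequality and Jensen's inequality. This gives

$$
I(U_m;J_m|O,\mathbf H_m)\le\sum_t\mathbb E\Big[\log\det\boldsymbol\Sigma_{m,t}+\log\det\big(\boldsymbol\Phi_{m,t}+\mathbb E[\mathbf B_{m,t}(X)|O]\big)\Big]. \tag{18}
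$$

Integration by parts gives $\mathbb E[\psi_{m,t}(U_{m,t}^\sigma)^H|O]=-\mathbf I$, and hence $\boldsymbol\Phi_{m,t}\succeq\boldsymbol\Sigma_{m,t}^{-1}$. We next show that the excess is small.

Let $\kappa_m$ be the divergence defined like $\kappa$ for unit $m$ alone. Since the reference law is a product, $\sum_m\kappa_m\le\kappa$. For $0<a\le\sigma/2$, de Bruijn's identity, concavity and data processing yield

$$
\begin{aligned}
a\sum_t\mathbb E\operatorname{tr}\boldsymbol\Phi_{m,t}&\le h(U_m^\sigma|O,\mathbf H_m)-h(U_m^{\sigma-a}|O,\mathbf H_m)\\
&\le\sum_t\mathbb E\log\frac{\det\boldsymbol\Sigma_{m,t}}{\det(\boldsymbol\Sigma_{m,t}-a\mathbf I)}+\kappa_m .
\end{aligned}
$$

The logarithm is at most $a\operatorname{tr}\boldsymbol\Sigma_{m,t}^{-1}+2\nu a^2/\sigma^2$. Therefore

$$
\sum_{m\in\mathcal B,\,t}\mathbb E\operatorname{tr}(\boldsymbol\Phi_{m,t}-\boldsymbol\Sigma_{m,t}^{-1})\le\frac\kappa a+cabn. \tag{19}
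$$

Put $\boldsymbol\Xi_{m,t}=(\boldsymbol\Sigma_{m,t}^{-1}+\bar{\mathbf B}_{m,t})^{-1}$. This matrix is determined by $O$ and satisfies $\boldsymbol\Xi_{m,t}\preceq c\mathbf I$. Bound the last log-determinant in (18) by its tangent at $\boldsymbol\Xi_{m,t}^{-1}$, and apply (19). We obtain

$$
I(X;D_{\mathcal B}|O)\le\sum_{m\in\mathcal B,\,t}\mathbb E\log\det(\mathbf I+\bar{\mathbf B}_{m,t}\boldsymbol\Sigma_{m,t})+c\Big(\frac\kappa a+abn\Big)+\sum_tT_{\mathcal B,t}, \tag{20}
$$

where

$$
T_{\mathcal B,t}=\mathbb E\sum_{m\in\mathcal B}\operatorname{tr}\Big[\boldsymbol\Xi_{m,t}\big(\mathbf B_{m,t}(X)-\bar{\mathbf B}_{m,t}\big)\Big].
$$

Since $(1-\sigma)\mathbf I+\sigma\boldsymbol\Omega\preceq\mathbf I$, each term of the first sum satisfies

$$
\log\det(\mathbf I+\bar{\mathbf B}\boldsymbol\Sigma)\le\log\det(\mathbf I+\boldsymbol\Omega\mathbf V)+2\nu\sigma. \tag{21}
$$

### 7) The correlation term

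The term $T_{\mathcal B,t}$ measures whether the units can direct their precision toward symbols about which the processor is uncertain. We bound it by approximating that uncertainty with a short description.

Fix $t$ and omit it from the notation. Draw $k_1,\dots,k_d$ uniformly from $[N]$, independently of each other and of everything else. Let $v_k'$ be $v_k$ rounded down to a multiple of $1/d$, and put

$$
\mathbf V_m'=\frac1d\sum_{i=1}^dv'_{k_i}\boldsymbol\Lambda_{mk_i}.
$$

Then $\mathbb E\|\mathbf V_m'-\mathbf V_m\|\le c/\sqrt d$. Define $\boldsymbol\Xi_m'$ from $\mathbf V_m'$ in the same way as $\boldsymbol\Xi_m$ from $\mathbf V_m$. This map is Lipschitz on the compact range involved, so the replacement changes $T_{\mathcal B,t}$ by at most $cb/\sqrt d$.

Given $W$ and the indices, the tuple $(\boldsymbol\Xi_m')_{m\in\mathcal B}$ lies in a fixed list of at most $L_d=(1+d\Delta^2)^d$ tuples. Let $\mathbf C_{\mathcal B}$ be the conditional covariance, given $W$, of the real coordinates of $(\mathbf B_m(X))_{m\in\mathcal B}$. For each tuple in the list, the sum of traces has conditional second moment at most $cb\|\mathbf C_{\mathcal B}\|$. Bounding the square of the selected sum by the sum of the squares over the list gives

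$$
T_{\mathcal B,t}\le\frac{cb}{\sqrt d}+c\sqrt{L_db}\;\mathbb E\|\mathbf C_{\mathcal B}\|^{1/2}.
$$

The matrices $\mathbf C_{\mathcal B}$ are disjoint principal submatrices of the conditional covariance controlled by $S_1$. Lemma 1(b) thus gives $\sum_{\mathcal B}\mathbb E\|\mathbf C_{\mathcal B}\|^2\le cM$. There are at most $M/b$ blocks, so Hölder's inequality yields

$$
\sum_{\mathcal B}T_{\mathcal B,t}\le cM\big(d^{-1/2}+\sqrt{L_d}\;b^{-1/4}\big). \tag{22}
$$

### 8) Choice of constants

Combine (14)–(17) and (20)–(22), and use $M\le\Gamma N$. We obtain

$$
\begin{aligned}
&\frac{I(X;D_{\mathcal A}|X_{\mathcal T^c})-I(X;\hat D_{\mathcal A}|X_{\mathcal T^c},W)}{nN}\\
&\quad\le4\varepsilon+c\left[a+d^{-1/2}+\sqrt{L_d}\,b^{-1/4}+\frac\eta a+\frac{c_\eta}a\Big(N^{-1/4}+\sqrt{\frac bN}\Big)+\frac bN\right].
\end{aligned}
$$

Choose $a$ small, then $d$ large, then $b$ large, then $\eta$ small, and finally $N_0$ large, so that the last term on the right is at most $\varepsilon$. These choices depend only on $(\varepsilon,\Gamma,\nu)$. They do not depend on $n$, the code, the units' maps, $\mathcal T$ or $\mathcal A$. This proves (5). ∎
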